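\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\swapnumbers

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\KK}{\mathcal{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic products and Cuntz semigroups]{Generic products and the Cuntz semigroup of a C*-algebra of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Antoine, Perera, Robert and Thiel that the Cuntz semigroup of a C*-algebra of stable rank one has Riesz interpolation and, in the separable case, has infima over which addition distributes. The proof identifies the infimum of $[a]$ and $[b]$: it is the class of $atb$ for a generic element $t$.
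\end{abstract}

\maketitle

\section{Introduction}

Complex matrices are compared by their ranks. For elements of a C*-algebra, the corresponding role is played by the relation introduced by Cuntz in \cite{Cun78}, and the possible `ranks' over a C*-algebra $A$ form a partially ordered semigroup, the Cuntz semigroup $\Cu(A)$. This invariant records the ideals and the quasitraces of $A$, and it is the natural setting for many questions of comparison and divisibility; see \cite{GarPer26} for a survey. Its order is seldom total. One may therefore ask what takes the place of the minimum of two ranks.

Antoine, Perera, Robert and Thiel answered this question for C*-algebras of stable rank one, that is, for those whose minimal unitization has a dense group of invertible elements. The purpose of this paper is to give a direct proof of their structure theorem, \cite[Theorems~3.5 and~3.8]{APRT22}:

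\begin{thm*}[\ref{thm:interpolation}, \ref{thm:distributive}]
Let $A$ be a C*-algebra of stable rank one.
\begin{enumerate}[{\rm (i)}]
\item
Whenever $z_1,z_2\leq x,y$ in $\Cu(A)$, there is $z\in\Cu(A)$ with $z_1,z_2\leq z\leq x,y$.
\item
If $A$ is separable, then any $x,y\in\Cu(A)$ have an infimum $x\wedge y$, and
\[
(x+z)\wedge(y+z)=(x\wedge y)+z\quad\text{for all }z\in\Cu(A).
\]
\end{enumerate}
\end{thm*}

In \cite{APRT22}, this theorem is the starting point for the solution, in stable rank one, of the Blackadar--Handelman simplex conjecture, the Global Glimm Halving Problem and the rank problem. We refer to that paper for these deductions. (A proof of the simplex conjecture for all unital C*-algebras has since appeared in \cite{LiuZha26}.) The theorem also underlies Fu's recent work on almost divisibility \cite{Fu26}.

\begin{pgr}\emph{The earlier proof.}
The argument in \cite{APRT22}, on which the account in \cite[Section~11]{GarPer26} is based, is order-theoretic. Besides the axioms (O1)--(O4) of \cite{CEI08}, it uses almost algebraic order and weak cancellation, both due to R{\o}rdam and Winter \cite{RorWin10}, and Thiel's theorem that stable rank one implies the axiom (O6+) \cite[Theorem~6.4]{Thi20}. These give interpolation when one of the upper bounds is compact, a case already implicit in \cite{Thi20}. To reach the general case, the algebra is enlarged by a multiplier projection, which is produced from the Hilbert module picture of $\Cu(A)$ and Kasparov's stabilization theorem. Distributivity is then proved in three stages, two of which enlarge the algebra again.

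None of these results is used below. Apart from the first properties of Cuntz comparison, recalled in Section~\ref{sec:prelim}, we need only Baire's theorem and the fact that stable rank one passes to the stabilization.
\end{pgr}

\begin{pgr}\emph{Generic products.}
If $a$ and $b$ are complex square matrices, then for generic $t$ the rank of $atb$ is the minimum of the ranks of $a$ and $b$. We show that this persists in stable rank one, with genericity understood in the sense of Baire category:

\begin{thm*}[\ref{thm:interpolation}]
Let $A$ be a separable C*-algebra of stable rank one, and let $a,b\in(A\otimes\KK)_+$. Then $[a]\wedge[b]=[atb]$ for generic $t\in A\otimes\KK$.
\end{thm*}

The point is to consider one lower bound at a time. We show that each common lower bound of $[a]$ and $[b]$ lies below $[atb]$ for generic $t$. Interpolation follows, because two generic conditions can be met simultaneously. Distributivity becomes a statement about $2\times2$ matrices, which is settled by one step of Gaussian elimination. The method also gives a form of distributivity that holds without separability, and it yields (O6+) as a corollary.

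The two ways in which we use stable rank one are classical. Lemma~\ref{lma:dense} is a variant of the perturbation argument by which Rieffel compares the Bass and topological stable ranks \cite[Section~2]{Rie83}. Elimination with a pivot that has been perturbed to be invertible, as in Lemma~\ref{lma:elimination}, is the usual way of passing stable rank one to matrix algebras; see \cite[Section~3]{Rie83}. To our knowledge, the description of infima by generic products, and the resulting proof, are new.
\end{pgr}

\section{Preliminaries}
\label{sec:prelim}

In this section we fix notation and list the facts that will be used. We write $\widetilde{A}$ for the minimal unitization of a C*-algebra $A$, and $\KK$ for the compact operators on $\ell^2(\mathbb{N})$. An inequality between two lists of elements is meant to hold for every choice of one entry from each list.

\begin{pgr}\emph{The Cuntz semigroup.}
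For $a,b\in A_+$, the relation $a\precsim b$ means that $a$ lies in the closure of $\{d^*bd:d\in A\}$, and $a\sim b$ means that $a\precsim b\precsim a$. One has $a\sim a^2$, and $a\leq b$ implies $a\precsim b$. The semigroup $\Cu(A)$ consists of the $\sim$-classes $[a]$ of positive elements of $A\otimes\KK$, ordered by $\precsim$. An isomorphism $M_2\otimes\KK\cong\KK$ identifies $\Cu(M_2(A))$ with $\Cu(A)$, and addition is given by $[a]+[b]=[a\oplus b]$. See \cite{GarPer26} for details.

If $A$ has stable rank one, then so does $A\otimes\KK$, by \cite[Theorem~3.6]{Rie83}. Replacing $A$ by $A\otimes\KK$ also preserves separability and the Cuntz semigroup, so in proofs we may assume that $A$ is stable. In that case $\Cu(A)=A_+/\!\sim$ and $M_2(A)\cong A$.
\end{pgr}

\begin{pgr}\emph{Classes of arbitrary elements.}
\label{pgr:facts}
Let $A$ be a stable C*-algebra. For any $u\in A$ we set $[u]=[u^*u]$. This agrees with the earlier notation when $u$ is positive, and we have $[u\oplus v]=[u]+[v]$. We will use three standard facts.
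\begin{enumerate}[{\rm (i)}]
\item
If $u\in A$, and $p,q$ belong to a C*-algebra containing $A$ as a closed ideal, then $[puq]\leq[u]$. In particular, $[atb]\leq[a],[b]$ for all $a,t,b\in A$.
\item
For each $x\in\Cu(A)$, the set $\{u\in A:[u]\leq x\}$ is norm closed.
\item
If $a,c\in A_+$ satisfy $c\precsim a$, and $\varepsilon>0$, then $(c-\varepsilon)_+=p^*ap$ for some $p\in A$.
\end{enumerate}
Indeed, (i) holds since $(puq)^*(puq)\leq\|p\|^2q^*u^*uq\precsim u^*u$, and (ii) is immediate from the definition of $\precsim$. For (iii), use \cite[Lemma~2.2]{KirRor02}: if $c,c'\in A_+$ and $\|c-c'\|<\varepsilon$, then $(c-\varepsilon)_+=k^*c'k$ for some $k\in A$. It suffices to apply this with $c'$ of the form $d^*ad$.
\end{pgr}

\begin{pgr}\emph{Generic elements.}
We say that a property holds for \emph{generic} $t\in A$ if it holds on a countable intersection of dense open subsets of $A$. Countably many such properties hold simultaneously for generic $t$. By Baire's theorem, they then hold for at least one $t$.
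\end{pgr}

\section{Generic products, interpolation and infima}

In this section we show that a generic product $atb$ dominates any given common lower bound of $a$ and $b$. Both Riesz interpolation and the existence of infima follow at once.

\begin{lma}
\label{lma:dense}
Let $A$ be a C*-algebra of stable rank one, and let $u,v\in\widetilde{A}$. Then
\[
\big\{t\in A: 1+utv\text{ is invertible in }\widetilde{A}\big\}
\]
is open and dense in $A$.
\end{lma}
\begin{proof}
The set is clearly open. Put $m=vu$. Since $u(tv)$ and $(tv)u$ have the same nonzero spectrum, $1+utv$ is invertible if and only if $1+tm$ is.

Given $t\in A$, choose invertible elements $g_n\in\widetilde{A}$ with $g_n\to 1+tm$. Then $k_n=g_n-tm$ tends to $1$, and so is invertible for large $n$. The elements $t_n=k_n^{-1}t\in A$ converge to $t$, and $1+t_nm=k_n^{-1}g_n$ is invertible.
\end{proof}

\begin{prp}
\label{prp:generic}
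Let $A$ be a stable C*-algebra of stable rank one, and let $a,b,c\in A_+$ satisfy $c\precsim a,b$. Then $[c]\leq[atb]$ for generic $t\in A$.
\end{prp}
\begin{proof}
Let $\varepsilon>0$ and set $e=(c-\varepsilon)_+$. By \ref{pgr:facts}(iii), there are $p,q\in A$ with
\[
(c-\tfrac{\varepsilon}{2})_+=p^*ap=q^*bq.
\]
Functional calculus provides $h\in C^*(c)$ such that $h(c-\tfrac{\varepsilon}{2})_+^2e=e$. With $r=hp^*$ and $t_0=pq^*$, this reads
\[
r(at_0b)qe=e.
\]
By Lemma~\ref{lma:dense}, the element
\[
g=1+ra(t-t_0)bq
\]
is invertible for all $t$ in a dense open set $U_\varepsilon\subseteq A$. We have $ge=r(atb)qe$. Hence, for $t\in U_\varepsilon$,
\[
e=g^{-1}r(atb)qe,
\]
and so $[(c-\varepsilon)_+]\leq[atb]$ by \ref{pgr:facts}(i). It now follows from \ref{pgr:facts}(ii) that $[c]\leq[atb]$ for every $t\in\bigcap_n U_{1/n}$.
\end{proof}

\begin{thm}
\label{thm:interpolation}
Let $A$ be a C*-algebra of stable rank one, and let $a,b\in(A\otimes\KK)_+$.
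\begin{enumerate}[{\rm (i)}]
\item
If $(z_n)_n$ is a sequence in $\Cu(A)$ with $z_n\leq[a],[b]$ for all $n$, then for generic $t\in A\otimes\KK$ we have
\[
z_n\leq[atb]\leq[a],[b]\quad\text{for all }n.
\]
In particular, $\Cu(A)$ satisfies Riesz interpolation.
\item
If $A$ is separable, then $[a]\wedge[b]$ exists, and it equals $[atb]$ for generic $t\in A\otimes\KK$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $A$ is stable.

(i): For each $n$, the first inequality holds for generic $t$ by Proposition~\ref{prp:generic}, and there are countably many $n$. The remaining inequalities hold for every $t$, by \ref{pgr:facts}(i).

(ii): Choose a dense sequence $(c_n)_n$ in the set $L=\{c\in A_+:c\precsim a,b\}$. By (i), a generic $t$ satisfies $[c_n]\leq[atb]\leq[a],[b]$ for all $n$. Then \ref{pgr:facts}(ii) gives $[c]\leq[atb]$ for all $c\in L$. Thus $[atb]$ is the greatest lower bound of $[a]$ and $[b]$.
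\end{proof}

\section{Distributivity of addition over infima}

By the previous section, the common lower bounds of $[a]+[c]$ and $[b]+[c]$ are controlled by the matrices $(a\oplus c)T(b\oplus c)$. In this section we split off the summand $c$ from such a matrix by passing to a Schur complement.

\begin{lma}
\label{lma:elimination}
Let $A$ be a stable C*-algebra of stable rank one, let $a,b,c\in A_+$, and let $T\in M_2(A)$. Then there are $X_n\in M_2(A)$ and $s_n\in A$ such that
\[
X_n\to(a\oplus c)T(b\oplus c)\quad\text{and}\quad [X_n]\leq[as_nb]+[c]\text{ for all }n.
\]
\end{lma}
\begin{proof}
Write $T=(t_{ij})$. For each $n\geq1$, apply Lemma~\ref{lma:dense} with $u=1$ and $v=nc$ to find $d_n\in A$ such that $\|d_n-t_{22}\|<\frac1n$ and $g_n=\frac1n+d_nc$ is invertible in $\widetilde{A}$. Set
\[
X_n=\begin{pmatrix} at_{11}b & at_{12}c\\ ct_{21}b & cg_n\end{pmatrix}
\quad\text{and}\quad
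s_n=t_{11}-t_{12}cg_n^{-1}t_{21}.
\]
Since $cg_n\to ct_{22}c$, the matrices $X_n$ converge to $(a\oplus c)T(b\oplus c)$. Multiplying out, and using that $(\frac1n+cd_n)c=cg_n$, we see that
\[
X_n=
\begin{pmatrix} 1 & at_{12}\\ 0 & \frac1n+cd_n\end{pmatrix}
\begin{pmatrix} as_nb & 0\\ 0 & c\end{pmatrix}
\begin{pmatrix} 1 & 0\\ g_n^{-1}t_{21}b & 1\end{pmatrix}
\]
in $M_2(\widetilde{A})$. Hence $[X_n]\leq[as_nb]+[c]$, by \ref{pgr:facts}(i).
\end{proof}

\begin{thm}
\label{thm:distributive}
Let $A$ be a C*-algebra of stable rank one, and let $x,y,z\in\Cu(A)$.
\begin{enumerate}[{\rm (i)}]
\item
If $w\in\Cu(A)$ satisfies $w\leq x+z,y+z$, then there is $v\in\Cu(A)$ such that $v\leq x,y$ and $w\leq v+z$.
\item
If $A$ is separable, then $(x+z)\wedge(y+z)=(x\wedge y)+z$.
\end{enumerate}
\end{thm}
\begin{proof}
(i): We may assume that $A$ is stable. Let $a,b,c\in A_+$ represent $x,y,z$, respectively. Proposition~\ref{prp:generic}, applied in $M_2(A)$, gives $T\in M_2(A)$ such that
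\[
w\leq[X],\quad\text{where }X=(a\oplus c)T(b\oplus c).
\]
Let $X_n$ and $s_n$ be as in Lemma~\ref{lma:elimination}. Each $[as_nb]$ lies below $x$ and $y$, so Theorem~\ref{thm:interpolation}(i) yields $v\in\Cu(A)$ with $[as_nb]\leq v\leq x,y$ for all $n$. Then $[X_n]\leq v+z$ for all $n$. Since $X_n\to X$, we conclude from \ref{pgr:facts}(ii) that $w\leq[X]\leq v+z$.

(ii): Both infima exist by Theorem~\ref{thm:interpolation}(ii). The inequality `$\geq$' holds because addition preserves order, and `$\leq$' follows from (i) with $w=(x+z)\wedge(y+z)$.
\end{proof}

This completes the proof of the theorems stated in the introduction. We close with two by-products. The first implies axiom (O6+), in the one-sided form given in \cite[Paragraph~3.1]{APRT22}, and so recovers \cite[Theorem~6.4]{Thi20}. For separable algebras, this implication was observed in \cite[Remark~3.10]{APRT22}.

\begin{cor}
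Let $A$ be a C*-algebra of stable rank one, and let $w,x,y,z\in\Cu(A)$ satisfy $w\leq x+z$ and $y\leq w,x$. Then there is $e\in\Cu(A)$ with $w\leq e+z$ and $y\leq e\leq w,x$.
\end{cor}
\begin{proof}
Since $w\leq w+z,x+z$, Theorem~\ref{thm:distributive}(i) gives $v\leq w,x$ with $w\leq v+z$. Use Riesz interpolation to choose $e$ with $v,y\leq e\leq w,x$.
\end{proof}

\begin{rmk}
If $a$ and $b$ lie in the corner $M_n(A)$ of $A\otimes\KK$, then so does $atb$ for every $t\in A\otimes\KK$. For $A$ of stable rank one, Theorem~\ref{thm:interpolation}(i) therefore shows directly that Cuntz's original semigroup $W(A)$, formed by the classes of matrices over $A$, satisfies Riesz interpolation. This is the property from which the Blackadar--Handelman simplex conjecture is deduced in \cite[Theorem~4.1]{APRT22}.
\end{rmk}

\end{document}
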